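\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition} \newtheorem{defn}{Definition}[section]
\theoremstyle{plain} \newtheorem{thm}[defn]{Theorem}
\theoremstyle{plain} \newtheorem{propn}[defn]{Proposition}
\theoremstyle{plain} \newtheorem{lemma}[defn]{Lemma}
\theoremstyle{plain} \newtheorem{cor}[defn]{Corollary}
\theoremstyle{definition} \newtheorem*{ex}{Example}
\theoremstyle{remark} \newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\hb}{\bar{h}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\grad}{\nabla}

\title{Lexicographic Minima and Regular Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

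\begin{document}
\maketitle

One step in Wilkie's work on the real exponential field
(\cite{rexp}, Theorem 5.1) is to find, on a nonempty variety given by
a Noetherian differential ring of functions, a nonsingular solution of
a square system of equations from the ring. Servi (\cite{servi})
studied such varieties in definably complete structures. Jones and
Wilkie (\cite{jw}, Theorem 1.4) showed that Noetherianity can be
exchanged for \emph{local tameness}, if auxiliary variables are
allowed. Their proof builds the system by an induction with two cases,
in the course of which the point moves and the number of variables
grows.

The shortest argument of this kind that we know is due to Johnson
(\cite{johnson}, Lemmas 3.2 and 3.3 and Proposition 3.5), who works in
a polynomially bounded o-minimal structure and adds no variables. He
first uses cell decomposition to find a rational point with a unique
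nearest point on the variety. At that nearest point he takes a maximal
regular system of equations, localizes the ring, and restricts it to a
differential ring of germs on the resulting manifold. Miller's
quasianalyticity theorem (\cite{millerqa}) then shows that the manifold
lies locally in the variety and that the distance is locally constant
on it. Hence it has dimension zero.

The purpose of this note is to give a simpler proof, valid in the full
generality of \cite{jw}, where cell decomposition is not available for
the variety. Like Johnson, we fix the point first and add no variables.
We make two changes. The point is chosen by breaking ties
lexicographically, so there is no uniqueness lemma to prove. Also, we
work along a single $C^1$ curve, on which differentiation is given by
one determinant. This removes the localization and the ring of germs,
and it lets the mean value theorem and the definition of polynomial
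boundedness take the place of Miller's theorem. The first section
contains the whole proof. In the second we observe that it also applies
in the presence of inequalities.

\section{Regular zeros of locally tame functions}

Let $\M$ be an expansion of a real closed field $M$, and let $\M_0$ be
a reduct of $\M$ which expands the ordered field and is o-minimal and
polynomially bounded. The last condition says that for each function
$w:(c,\infty)\to M$ definable in $\M_0$ there is an $N\in\N$ with
$|w(s)|\le s^N$ for all large $s\in M$. Parameters are always allowed,
and definability refers to $\M$ when no structure is named.

\begin{defn}[\cite{jw}]
Let $U\subseteq M^n$ be open. A definable $C^\infty$ function
$f:U\to M$ is \emph{locally tame} if $\M_0$ defines $f|_B$ whenever $B$
is an open box whose sides have length at most $1$ and whose closure
lies in $U$.
\end{defn}

Apart from the formal rules of differentiation, we use three standard
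facts of calculus. For the first two see \cite{thebook}, Chapter 7, and
for the third see \cite{millerIVP}.
\begin{enumerate}
\item[(A)] \emph{Mean value theorem.} If $u:[b,c]\to M$ is definable in
$\M_0$, continuous, and differentiable on $(b,c)$, where $b<c$, then
$u(c)-u(b)=(c-b)u'(\xi)$ for some $\xi\in(b,c)$.
\item[(B)] \emph{Inverse function theorem.} Let $F$ be a $C^1$ map from
an open subset of $M^n$ to $M^n$, definable in $\M_0$, whose Jacobian
matrix is invertible at $\abar$. Then $F$ restricts to a bijection, with
$C^1$ inverse, between $\M_0$-definable open neighbourhoods of $\abar$
and $F(\abar)$.
\item[(C)] \emph{Extreme value theorem.} Let $\M$ be \emph{definably
complete}, meaning that nonempty definable subsets of $M$ which are
bounded above have suprema. Then a continuous definable function on a
nonempty, closed and bounded definable subset of $M^n$ attains a
minimum.
\end{enumerate}

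We write $u(t)=O(t^k)$ if there are positive $C,\delta\in M$ such that
$|u(t)|\le C|t|^k$ for $|t|<\delta$. Both $C$ and $\delta$ may depend
on $u$ and $k$. Polynomial boundedness enters only through the next
observation, which is the familiar one variable germ case of
\cite{millerqa}.

\begin{propn}\label{flat}
Let $u$ be a function on an interval around $0$, definable in $\M_0$.
If $u(t)=O(t^k)$ for every $k\in\N$, then $u$ vanishes near $0$.
\end{propn}
\begin{proof}
We have $u(0)=0$. If the conclusion fails then, by o-minimality and
after replacing $t$ by $-t$ if necessary, $u$ has no zero on some
interval $(0,\delta)$. A polynomial bound for $1/u(1/s)$ gives an
$N\in\N$ with $|u(t)|\ge t^N$ for all small $t>0$. This contradicts
$u(t)=O(t^{N+1})$.
\end{proof}

Now let $n\ge1$, let $U\subseteq M^n$ be open and definable, and let $R$
be a ring of locally tame functions on $U$ which contains the
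coordinate functions and is closed under partial differentiation. We
write $V(f)$ for the zero set of $f$, and $J(f_1,\ldots,f_n)$ for the
matrix with rows $\grad f_1,\ldots,\grad f_n$. The common zeros of
$f_1,\ldots,f_n$ at which this matrix is invertible form the set
$V^{reg}(f_1,\ldots,f_n)$.

Order $M^r$ lexicographically. A point $\abar\in U$ is a \emph{strict
local minimum} of $\hb=\la h_1,\ldots,h_r\ra\in R^r$ if
$\hb(\abar)<\hb(\xbar)$ for all $\xbar\ne\abar$ near $\abar$.

\begin{lemma}\label{minima}
If $\abar$ is a strict local minimum of some $\hb\in R^r$, then
$\abar\in V^{reg}(f_1,\ldots,f_n)$ for some $f_1,\ldots,f_n\in R$.
\end{lemma}
\begin{proof}
Let $I=\{g\in R:g(\abar)=0\}$. Choose $f_1,\ldots,f_p\in I$, with
$p\ge0$, whose gradients at $\abar$ are a basis for the $M$-span of
$\{\grad g(\abar):g\in I\}$. If $p=n$ we are done, so suppose that
$p<n$. Extend to a basis of $M^n$ using the gradients of coordinate
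functions $f_{p+1},\ldots,f_n$, and define $D:R\to R$ by
\[
Dg=\det J(f_1,\ldots,f_{n-1},g).
\]
Then $Df_n(\abar)\ne0$. If $g\in I$ then, at $\abar$, the last row of
this matrix is a combination of the first $p$ rows. So
\begin{equation}\label{stable}
D(I)\subseteq I.
\end{equation}

Put $F=\la f_1,\ldots,f_n\ra$ and $e_n=\la0,\ldots,0,1\ra$. Take an open
box around $\abar$ so small that $Df_n$ has no zero in it and every
function in $R$ is definable in $\M_0$ there. By (B), the formula
$\gamma(t)=F^{-1}(F(\abar)+te_n)$ gives, for $t$ near $0$, an injective
$C^1$ curve in this box, definable in $\M_0$, with $\gamma(0)=\abar$.
Since $J(F)(\gamma(t))\,\gamma'(t)=e_n$, Cramer's rule gives
\begin{equation}\label{derivative}
(g\circ\gamma)'=\frac{Dg}{Df_n}\circ\gamma
\qquad\textrm{for all }g\in R.
\end{equation}

It follows by induction on $k$ that $g(\gamma(t))=O(t^k)$ for all
$g\in I$. Indeed, the case $k=0$ holds by continuity. If the statement
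holds for $k$ and $g\in I$, then $(g\circ\gamma)'(t)=O(t^k)$ by
\eqref{stable} and \eqref{derivative}. As $g(\gamma(0))=0$, we get
$g(\gamma(t))=O(t^{k+1})$ from (A). So by Proposition \ref{flat},
\begin{equation}\label{vanish}
\textrm{for each }g\in I,\quad g\circ\gamma\textrm{ vanishes near }0.
\end{equation}

Since $\gamma$ is injective and the minimum is strict, there is a least
$i$ such that $h_i\circ\gamma$ is not constant on any neighbourhood of
$0$. The earlier components of $\hb\circ\gamma$ are constant near $0$,
so $h_i\circ\gamma$ has a local minimum at $0$, and its derivative
there is zero. By \eqref{derivative}, $Dh_i\in I$. But then
\eqref{vanish} and \eqref{derivative} show that $(h_i\circ\gamma)'$
vanishes near $0$. By (A), $h_i\circ\gamma$ is constant near $0$, a
contradiction.
\end{proof}

\begin{thm}\label{main}
Suppose that $\M$ is definably complete and that $U=M^n$. If $f\in R$
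has a zero, then there are $f_1,\ldots,f_n\in R$ such that
\[
V^{reg}(f_1,\ldots,f_n)\cap V(f)\ne\emptyset.
\]
\end{thm}
\begin{proof}
Let $H(\xbar)=x_1^2+\cdots+x_n^2$ and pick $\bbar\in V(f)$. Starting
with the set $\{\xbar\in V(f):H(\xbar)\le H(\bbar)\}$, pass to the
subset on which $H$ is least, then to the subset of that on which $x_1$
is least, and so on up to $x_n$. By (C), each of these closed and
bounded definable sets is nonempty. The last is a single point
$\abar\in V(f)$, and this is the only point of $M^n$ at which
\[
\la f^2,H,x_1,\ldots,x_n\ra
\]
takes its lexicographically least value. Now apply Lemma \ref{minima}.
\end{proof}

In Theorem 1.4 of \cite{jw} one is given $\Q$-algebras
$R_1\subseteq R_2\subseteq\cdots$, where $R_n$ is a ring as above on
$M^n$, and a function $f\in R_n$ with a zero. The conclusion is that
$V(f)\times M^m$ meets $V^{reg}(f_1,\ldots,f_{n+m})$ for some $m\ge0$
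and some $f_1,\ldots,f_{n+m}\in R_{n+m}$. Taking $R=R_n$ in Theorem
\ref{main} proves this, with $m=0$.

\begin{ex}
Minimizing $H$ alone would not be enough. Take $M=\R$,
$R=\Q[x_1,x_2]$ and $f=x_1^2+x_2^2-1$. Every point of $V(f)$ minimizes
$H$, but a regular zero of two functions in $R$ has algebraic
coordinates. The proof selects $\la-1,0\ra$.
\end{ex}

\begin{rmk}
The idea of minimizing a distance is taken from \cite{rexp} and
\cite{jw}. Statement \eqref{vanish}, and the passage from a critical
point to local constancy, are the counterparts along a curve of parts
(2) and (3) of Lemma 3.3 in \cite{johnson}. Differentiating along a
curve by means of a Jacobian determinant is a classical device, used for
instance by Khovanskii (\cite{fewnomials}), and lexicographic
minimization is a standard way to select a point from a closed and
bounded set.
\end{rmk}

\section{Allowing inequalities}

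Lemma \ref{minima} asks only for a local minimum, on an arbitrary
definable open set. This gives more control over where the regular zero
lies, still with no new variables.

\begin{cor}
Let $\M$ and $R$ be as in Theorem \ref{main}, let
$f,g_1,\ldots,g_s\in R$ with $s\ge0$, and put
\[
X=\{\xbar\in M^n:f(\xbar)=0,\ g_1(\xbar)>0,\ldots,g_s(\xbar)>0\}.
\]
If $Y\subseteq X$ is nonempty, definable, and both open and closed in
$X$, then $Y$ meets $V^{reg}(f_1,\ldots,f_n)$ for some
$f_1,\ldots,f_n\in R$. In particular, every isolated zero of $f$ lies
in such a set.
\end{cor}
\begin{proof}
Let $U$ be the set where all the $g_j$ are positive, and let
$g=g_1\cdots g_s$ (so $g=1$ if $s=0$). The functions $q/g^d$ on $U$,
for $q\in R$ and $d\in\N$, form a ring to which Lemma \ref{minima}
applies. It contains $H=x_1^2+\cdots+x_n^2+1/g$. For $c\in M$, the set
$\{\xbar\in X:H(\xbar)\le c\}$ is bounded. It is also closed in $M^n$,
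being defined by
\[
f=0,\qquad g_1,\ldots,g_s\ge0,\qquad (c-x_1^2-\cdots-x_n^2)\,g\ge1.
\]
So its intersection with $Y$ is closed and bounded too. As in the proof
of Theorem \ref{main}, there is then a unique $\abar\in Y$ at which
$\la H,x_1,\ldots,x_n\ra$ is least. Since $Y$ is open in $X$, this point
is a strict local minimum of $\la f^2,H,x_1,\ldots,x_n\ra$ on $U$. Lemma
\ref{minima} gives $f_1,\ldots,f_n\in R$ and $d\in\N$ with
$\abar\in V^{reg}(f_1/g^d,\ldots,f_n/g^d)$. Clearing denominators
multiplies each gradient at $\abar$ by $g(\abar)^d\ne0$, so
$\abar\in V^{reg}(f_1,\ldots,f_n)$.
\end{proof}

\end{document}
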